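\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{cor}[main]{Corollary}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}\newcommand{\f}{\varphi}
\newcommand{\oo}{\omega}\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\tw}{\mathtt w}\newcommand{\lr}[1]{\langle #1\rangle}
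\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Reducibility without second Melnikov conditions for linear operators arising from the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear Hamiltonian equations
\[
\del_tu=J\circ(1+a(\oo t,x))u-\cQ(\oo t)u,\qquad J=(1-\del_{xx})^{-1}(4-\del_{xx})\del_x,\quad x\in\T,
\]
with $\cQ$ of order $-1$ and any number of frequencies. Feola, Giuliani and Procesi proved their reducibility on a Cantor set defined by first and second Melnikov conditions. For small analytic coefficients we remove the second conditions: the equation is symplectically reducible for \emph{almost every} $\oo$ satisfying the first ones. Either it has an exponentially growing solution, or the reduced operator can be taken diagonal with imaginary spectrum. The smallness condition is $\e\ll\g^{2+\delta}$ instead of $\e\ll\g^{5/2}$. For smooth coefficients we show that the exceptional set has measure $O(\e^p)$ for every $p$, and that smallness in $C^\infty$ does not force it to be a null set.
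\end{abstract}

\tableofcontents

\section{Introduction}
A linear equation with quasi-periodic coefficients is reducible if a quasi-periodic change of variables makes it autonomous. Near constant systems there are two kinds of results.

The classical KAM scheme discards the parameters at which a difference of two eigenvalues resonates with the forcing. It gives reducibility on a Cantor set of large measure. For PDEs see \cite{BaG,EK,BBM}, and \cite{FGMP,FGP,BLM,BFPT} for asymptotically linear dispersion laws.

Results of the second kind go through the resonances and give reducibility for almost every parameter, at a fixed size of the perturbation. They are due to Eliasson \cite{El} for Schr\"odinger cocycles, to Krikorian \cite{Kr} for compact groups and to Her and You \cite{HY} for $GL(n,\C)$. See Chavaudret \cite{Ch} for the real and symplectic groups. These theorems are finite dimensional, and their smallness thresholds depend on the dimension. Here we prove a result of the second kind for the operators of \cite{FGP}.

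\medskip
The \textbf{Degasperis--Procesi (DP) equation} is $u_t=J(u-u^2/2)$, where
\[
Je_j=\ii\tw(j)e_j,\qquad e_j:=e^{\ii jx},\qquad \tw(\xi):=\xi+g(\xi),\qquad g(\xi):=\frac{3\xi}{1+\xi^2}.
\]
It is Hamiltonian on the Sobolev spaces $H^s_0$ of functions with zero mean on $\T=\R/2\pi\Z$, with symplectic form $\Omega(u,v)=\int_\T(J^{-1}u)v\,dx$. We consider
\begin{equation}\label{eq}
\del_tu=J\circ(1+a(\oo t,x))u-\cQ(\oo t)u,\qquad \oo\in\cO:=[L,2L]^\nu,
\end{equation}
where $\nu\ge1$, $L>0$, $a$ is real and $\cQ$ is a Hamiltonian pseudo differential operator of order $-1$. The linearization of the DP equation at a quasi-periodic function is the case $\cQ=0$.

Let us recall the main result of Feola, Giuliani and Procesi \cite[Theorem 1.4]{FGP}, on which their KAM theorem \cite{FGP2} builds. Fix $\g\in(0,1)$ and $\tau\ge2\nu+6$. Set $\lr\ell=\max(1,|\ell|_1)$ and $\cO_0=\{\oo\in\cO:|\oo\cdot\ell|\ge2\g\lr\ell^{-\nu}\ \forall\ell\ne0\}$. Assume that the coefficients are smooth, Lipschitz in $\oo$ and of size $\e\ll\g^{5/2}$ in a high Sobolev norm. Then there are real functions $m_*,r_j$ on $\cO_0$ such that \eqref{eq} is symplectically reducible to $\diag(\ii\lambda_j)$, $\lambda_j=m_*\tw(j)+r_j$, provided that for all $\ell$ and all $j,k\neq0$
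\begin{align}
|\oo\cdot\ell-m_*j|&\ge2\g\lr\ell^{-\tau},\label{M1}\\
|\oo\cdot\ell+\lambda_j-\lambda_k|&\ge2\g^{3/2}\lr\ell^{-\tau},\qquad(\ell,j)\ne(0,k).\label{M2}
\end{align}
For fixed $\g$, the functions $m_*-1$ and $jr_j$ are $O(\e)$ in Lipschitz norm, uniformly in $j$.

The first Melnikov conditions \eqref{M1} only concern the characteristic equation $\dot x=-1-a(\oo t,x)$. For rationally independent $\oo$ let $m(\oo):=-\lim x(t)/t$ be its rotation number, and set
\[
\cG_\g:=\{\oo\in\cO:\ |\oo\cdot\ell-m(\oo)j|\ge\g(|\ell|_1+|j|)^{-\tau}\quad\forall(\ell,j)\in\Z^{\nu+1}\setminus\{0\}\}.
\]
This set contains every $\oo\in\cO_0$ satisfying \eqref{M1}. By \cite{FGMP}, $|\cO\setminus\cG_\g|=O(\g)$ when $\e\ll\g$.

\begin{main}\label{T1}
Let $\sigma,\delta>0$. Let $\cQ=0$ and let $a$ be real analytic, with $|a|\le\e$ on the complex strip of width $\sigma$. If $\e\le c\g^{2+\delta}$, where $c=c(\nu,L,\tau,\sigma,\delta)>0$, then \eqref{eq} is symplectically reducible for almost every $\oo\in\cG_\g$. For almost every such $\oo$, unless some solution grows exponentially, the reduced operator can be taken diagonal with purely imaginary spectrum.
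\end{main}

\begin{cor}\label{C1}
For almost every $\oo\in\cG_\g$ the bounds
\[
C_s^{-1}\|u(0)\|_{H^s}\le\|u(t)\|_{H^s}\le C_s\|u(0)\|_{H^s},\qquad t\in\R,\ s\ge0,
\]
hold for the data in a subspace of finite codimension. Either they hold for all data, or there is a smooth solution whose $L^2$ norm grows exponentially.
\end{cor}

Both statements follow at once from Theorem \ref{Tred} below, which requires two definitions.

\paragraph{Analytic coefficients.} Let $0<\sigma\le1/2$ and $\lr\xi=\max(1,|\xi|)$. We say that $(a,\cQ)$ is \emph{analytic of size $\e$} if
\[
\cQ(\f)u(x)=\frac1{2\pi}\iint_{\R^2}e^{\ii(x-y)\xi}q(\f,x,y,\xi)u(y)\,dy\,d\xi,
\]
where $a$ and the amplitude $q$ are periodic in $\f,x,y$, are holomorphic for $|\im\f_i|,|\im x|,|\im y|<\sigma$ and $|\im\xi|<\sigma\lr{\re\xi}$, and satisfy $|a|\le\e$, $|q|\le\e\lr\xi^{-1}$ there. They may also depend holomorphically on $\oo$ in the complex $\sigma$-neighbourhood of $\cO$, with the same bounds. For real arguments $a$ is real, $\cQ$ preserves zero mean and $J^{-1}\cQ$ is real and symmetric.

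\paragraph{Reducible operators.} Set $\cL:=\oo\cdot\del_\f-J\circ(1+a)+\cQ$.

\begin{defi}\label{Dred}
The operator $\cL$ is \emph{reducible} if
\[
\Phi^{-1}\cL\,\Phi=\oo\cdot\del_\f-\cD,\qquad\cD=\cD_0\oplus\diag_{|j|>j_0}(\ii\lambda_j),\qquad\lambda_j=-\lambda_{-j}\in\R,
\]
where $\cD_0$ is a constant real Hamiltonian matrix on the modes $0<|j|\le j_0$. The maps $\Phi(\f)$ are required to be real, symplectic and $4\pi$-periodic in each $\f_i$. Moreover $\Phi^{\pm1}(\f)$ must be bounded on every $H_0^s$, $s\ge0$, uniformly in $\f$, and send smooth functions to smooth functions of $(\f,x)$. We call $\cL$ \emph{stably reducible} if $\Phi$ can be taken $2\pi$-periodic and $\cD_0$ diagonal with imaginary entries.
\end{defi}

\begin{teor}[{\bf Reducibility}]\label{Tred}
For every $\delta\in(0,1]$ there is $c=c(\nu,L,\tau,\sigma,\delta)>0$ with the following property. If $(a,\cQ)$ is analytic of size $\e\le c\g^{2+\delta}$, then for almost every $\oo\in\cG_\g$:

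$(i)$ $\cL$ is reducible, with $\lambda_j=mj+O(1/|j|)$;

$(ii)$ either $\cD_0$ has an eigenvalue with positive real part, or $\cL$ is stably reducible.
\end{teor}

Some comments are in order.
\begin{itemize}
\item Up to a null set, the excluded frequencies are determined by the characteristic flow alone. Their measure is $O(\e^{1/(2+\delta)})$, against $O(\e^{2/5})$ in \cite{FGP}.
\item The integer $j_0$ and the bounds on $\Phi$ depend on $\oo$. Unlike \cite{FGP}, we claim no uniform tame estimates.
\item Reducibility can fail on a set of measure comparable to $\e$, where the characteristic flow is mode-locked (Remark \ref{tongue}). We do not know whether it holds for almost every $\oo$ such that $(\oo,m)$ is merely rationally independent, nor whether the exponent $2$ can be lowered.
\end{itemize}

For the smooth coefficients of \cite{FGP} the exceptional set is smaller than any power of $\e$.

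\begin{teor}[{\bf Smooth coefficients}]\label{Tsmooth}
Fix $\g$. Let $a=\e a_1$ and $\cQ=\e\cQ_1$, where $a_1\in C^\infty$ and the Hamiltonian operator $\cQ_1\in OPS^{-1}$ are fixed and Lipschitz in $\oo\in\cO$. For every $p$, equation \eqref{eq} is symplectically reducible to a diagonal operator with imaginary spectrum for all $\oo\in\cO_0\cap\cG_\g$ outside a set of measure $O(\e^p)$.
\end{teor}

On the other hand, smallness in an analytic norm cannot be replaced in Theorem \ref{Tred} by smallness in $C^\infty$, and the unstable alternative does occur.

\begin{teor}[{\bf Counterexamples}]\label{Tex}
Let $\nu\ge2$, $a=0$, and let $\oo_0\in\cO$ be rationally independent. There are Hamiltonian operators $\cQ$ of finite rank, independent of $\oo$, of each of the following kinds.

$(i)$ The symbol of $\cQ$ is arbitrarily small in $S^{-1}$, and $\cL$ is not reducible for any $\oo$ near $\oo_0$.

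$(ii)$ $\cQ$ is analytic of arbitrarily small size, and \eqref{eq} has an exponentially growing solution for all $\oo$ near $\oo_0$.
\end{teor}
Since $\cG_\g$ does not depend on $\cQ$, we may take for $\oo_0$ a density point of $\cO_0\cap\cG_\g$. Both phenomena then occur on subsets of positive measure.

\subsection{Strategy of the proof}
Write $d=\nu+1$, $n=(\ell,j)\in\Z^d$, $|n|=\max|n_i|$ and $\varpi=(-\oo,m)$. After replacing $\g$ by a small multiple, it suffices to prove Theorem \ref{Tred} when
\[
\e=\g^{2+\delta},\qquad\g\le\g_0(\nu,L,\tau,\sigma,\delta),\qquad\oo\in\cG:=\{\oo\in\cO:|\varpi\cdot n|\ge\g|n|^{-\tau}\ \forall n\ne0\}.
\]
We assume this from now on, and set $\e_0:=\g^{1+\delta}$, $\mu:=\sigma/20$.

\paragraph{Step one.} As in \cite{BBM,FGP}, we straighten the leading term. We also need to know that the result is nearly polynomial in $\oo$.

\begin{teor}[{\bf Regularization}]\label{Treg}
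For $\oo\in\cG$ there is a small real analytic $\beta(\f,x)$ such that, with $\cA u:=(1+\beta_x)u(x+\beta)$, the operator $K:=\ii\cA\cL\cA^{-1}$ has Fourier matrix
\begin{equation}\label{K}
K(n,n')=(\varpi\cdot n+g(j))\delta_{nn'}+\hat v(n-n';j'),\qquad j,j'\ne0,
\end{equation}
and the following holds.

$(i)$ $|\del_\xi^k\hat v(n;\xi)|\le C_k\e_0e^{-5\mu|n|}\lr\xi^{-1-k}$ for $\xi\in\R$, $k\ge0$.

$(ii)$ On $\cG$, the Lipschitz constants of $m$ and $\hat v(n;\xi)$ are at most $\g$ and $C_\g e^{-5\mu|n|}$.

$(iii)$ Let $D\ge D_0(\g)$ be an integer and $I\subset\cO$ a segment of length at most $D^{-4\tau-5}$. On $I\cap\cG$, each of $m$, $\hat v(n;\xi)$ is within $e^{-D}$ of a polynomial of degree at most $D$ which is bounded by $C$ on $I$.
\end{teor}

\paragraph{Step two.} In place of a KAM scheme we study the spectrum of the non self-adjoint matrix $K$. We extend $K$ to $\Z^d$ by omitting $\hat v$ in \eqref{K} when $jj'=0$. A \emph{box} is a product of finite intervals of $\Z$, and an $N$-box is a box of diameter at most $2N$. We write $K_\Lambda$ for the restriction of $K$ to $\Lambda$.

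\begin{teor}[{\bf Green functions}]\label{Tgreen}
There are $\alpha\in(0,1/2]$ and large scales $N_1,N_2,\dots$, with $N_{k+1}=N_k^p$ for a fixed $p>1$, such that for every $\oo\in\cG$, every $N_k$-box $\Lambda$ and every $z\in\C$,
\[
\dist(z,\spec K_\Lambda)\ge e^{-N_k^\alpha}\quad\Longrightarrow\quad|(K_\Lambda-z)^{-1}(n,n')|\le e^{N_k^{1-\alpha}-2\mu|n-n'|}.
\]
\end{teor}
No frequency is removed here. The proof is a variant of the multiscale method of Bourgain, Goldstein and Schlag \cite{BGS}, see also \cite{BW} for quasi-periodic forcing and \cite{Liu} for non self-adjoint matrices. We obtain the decay from Combes--Thomas weights. The method needs a sublinear bound on the number of resonant sites in a box, whereas the linear part $mj$ of the dispersion law allows one site for each $j$. The gain comes from the weak dispersion $g$ (Lemma \ref{count}).

\paragraph{Step three.} Let $\Sigma_N(n)$ be the union of $\spec K_\Lambda$ over the boxes with $n\in\Lambda\subset n+[-N,N]^d$. Given $b\ge2$, set $\eta_k=e^{-N_k^\alpha}$ and $R_k=N_k^b$. We use two conditions on $\oo$.
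\begin{itemize}
\item[(D)] There is $k_0\geq1$ such that $\dist(\Sigma_{N_k}(n),\Sigma_{N_k}(n'))\ge3\eta_k$ whenever $k\ge k_0$ and $R_k\le|n-n'|\le R_{k+1}$.
\item[(K)] If $z\in\R$ and $u\ne0$ is a smooth solution of $(\cL+\ii z)u=0$ on $\T^d$ with zero mean in $x$, then $\int\Omega(u,\bar u)\,d\f\ne0$.
\end{itemize}
The first excludes distant double resonances, in the spirit of Bourgain and Goldstein \cite{BG}. The second says that Krein signatures are definite.

\begin{teor}[{\bf Diagonalization}]\label{Tdiag}
If $\oo\in\cG$ satisfies {\rm(D)}, then item $(i)$ of Theorem \ref{Tred} holds. If it also satisfies {\rm(K)}, then item $(ii)$ holds.
\end{teor}

\begin{teor}[{\bf Measure estimates}]\label{Tmeas}
If $b$ is large, almost every $\oo\in\cG$ satisfies {\rm(D)} and {\rm(K)}.
\end{teor}

\section{Functional Setting}
Unless otherwise stated, constants depend only on $\nu,L,\tau,\sigma,\delta$. Write $K=\Delta+V$ with $\Delta=\diag(\varpi\cdot n+g(j))$. Theorem \ref{Treg}$(i)$ gives
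\begin{equation}\label{V}
|V(n,n')|\le\frac{C\e_0\,e^{-4\mu|n-n'|}}{\max(\lr j,\lr{j'})}.
\end{equation}
Translating a box by $(\ell,0)$ changes $K_\Lambda$ by $-\oo\cdot\ell$. Hence the set $\Sigma_N(n)-\varpi\cdot n$ depends only on $j$. It has at most $(3N)^{3d}$ points, all of modulus at most $CN$.

\begin{defi}
Property $\mathbf P(N,\alpha,s)$ says that $|(K_\Lambda-z)^{-1}(n,n')|\le e^{N^{1-\alpha}-s|n-n'|}$ for all $N$-boxes $\Lambda$ and all $z$ with $\dist(z,\spec K_\Lambda)\ge e^{-N^\alpha}$. Given $z$ and $\alpha$, a site $n$ is \emph{$N$-resonant} if $\dist(z,\Sigma_N(n))<e^{-N^\alpha}$. An \emph{$s$-weight} is a function $w:\Z^d\to\R$ with Lipschitz constant at most $s$.
\end{defi}
To prove $\mathbf P(N,\alpha,s)$ it suffices to bound the $\ell^2$ operator norm of $(e^wK_\Lambda e^{-w}-z)^{-1}$ by $e^{N^{1-\alpha}}$ for all $s$-weights: take $w=s|\cdot-n'|$.

\begin{lem}\label{local}
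Assume $\mathbf P(M,\alpha,s)$, with $\alpha\le1/2$, $s\le3\mu$ and $M$ large depending on $\alpha$. Let $\Lambda$ be a box or $\Z^d$, and let $w$ be an $(s-M^{-\alpha/2})$-weight. Suppose that $e^w\psi$ is bounded and $(K_\Lambda-z)\psi=f$. If $n\in\Lambda$ is not $M$-resonant, then
\begin{equation}\label{loc}
|e^w\psi|(n)\le e^{M^{1-\alpha}}\sum_{|n'-n|\le M}|e^wf|(n')+(\mathsf k*|e^w\psi|)(n),\qquad\|\mathsf k\|_{\ell^1}\le e^{-\sqrt M}.
\end{equation}
If $\Lambda$ is a box and $\psi$ vanishes at all $M$-resonant sites, then $\|e^w\psi\|_{\ell^2}\le e^M\|e^wf\|_{\ell^2}$. The same holds for the transpose $K^\top$.
\end{lem}
\begin{proof}
Restrict the equation to $\Lambda'=\Lambda\cap(n+[-M,M]^d)$, move the coupling with $\Lambda\setminus\Lambda'$ to the right-hand side, and invert $K_{\Lambda'}-z$. By \eqref{V}, $\sum_{n'}e^{-s|n-n'|}|V(n',n'')|\le e^{-s|n-n''|}$. This gives \eqref{loc} with $\mathsf k(n)=\exp(M^{1-\alpha}-M^{-\alpha/2}|n|)\mathbf 1_{|n|>M}$. If $\psi$ vanishes at the resonant sites, then \eqref{loc} holds at all sites, and we use Young's inequality.
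\end{proof}

\section{Regularization procedure}
This section proves Theorem \ref{Treg}.

\subsection{Straightening the characteristic field}
We run Moser's iteration (compare \cite{FGMP}) for complex $\oo$. Let $\|\cdot\|_k$ be the supremum norm on the strip of width $\sigma(1+2^{-k})/2$. With $C_1$ large, set
\[
\e_k=\e_0^{(3/2)^k},\qquad T_k=C_14^k\log(1/\e_0),\qquad\rho_k=\frac{\g}{8d}T_k^{-\tau-1},
\]
and let $U_k$ be the complex $\rho_k$-neighbourhood of $\cG$. We construct $m_k,a_k,\beta_k$, holomorphic in $\oo\in U_k$ and real for real arguments, starting from $(1,a,0)$. They satisfy $\|a_k\|_k\le\g\e_k$, and $x=y+\beta_k(\f,y)$ transforms the characteristic equation into $\dot y=-m_k-a_k(\f,y)$.

Suppose they are given up to the index $k$, with $m_{i+1}=m_i+[a_i]$, where $[\cdot]$ is the mean over $\T^d$. Let $\oo_0\in\cG$ and $|\oo-\oo_0|<\rho_k$. The rotation number is a conjugacy invariant, so $|m_k(\oo_0)-m(\oo_0)|\le\g\e_k\le\rho_k$. Moreover
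\begin{equation}\label{lip}
\sum_iC\g\e_i/\rho_i\le\g,
\end{equation}
so Cauchy's estimates give $|m_k(\oo)-m_k(\oo_0)|\le\rho_k$. Hence $|\oo\cdot\ell-m_kj|\ge\frac\g2|n|^{-\tau}$ on $U_k$ for $0<|n|\le T_k$.

Let $\Pi$ be the truncation to $|n|\le T_k$, and let $h$ be the zero mean solution of $(\oo\cdot\del_\f-m_k\del_y)h=[a_k]-\Pi a_k$. On a strip halfway between the $k$-th and the next, $h$ and $h_y$ are bounded by $C^{k+1}\e_k$. The substitution $y\mapsto y+h$ gives $m_{k+1}=m_k+[a_k]$, $\beta_{k+1}=h+\beta_k(\f,y+h)$ and
\[
a_{k+1}=\frac{a_k(\f,y+h)-\Pi a_k-[a_k]h_y}{1+h_y}.
\]
By the choice of $T_k$,
\[
\|a_{k+1}\|_{k+1}\le C^{k+1}\g\e_k^2\le\g\e_{k+1},\qquad\|\beta_{k+1}-\beta_k\|_{k+1}\le C^{k+1}\e_k.
\]
Thus on $\cG$ we have $m_k\to m$ and $\beta_k\to\beta$, with $|\beta|\le C\e_0$ on the strip of width $\sigma/2$. The function $\chi=x+\beta$ solves $(\oo\cdot\del_\f-m\del_x)\chi=-1-a(\f,\chi)$. Writing $u=U_x$, so that $\cA u=(U\circ\chi)_x$, we get
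\[
\cA\big(\oo\cdot\del_\f-\del_x\circ(1+a)\big)\cA^{-1}=\oo\cdot\del_\f-m\del_x.
\]

\subsection{Proof of Theorem \ref{Treg}}
We have $\cL=\oo\cdot\del_\f-\del_x\circ(1+a)-P$, where $P$ has amplitude $\mathsf p=\ii g(\xi)(1+a(\f,y))-q$. Write $\chi(x)-\chi(x-s)=s\,\varkappa(x,s)$, where $\varkappa=\int_0^1\chi_x(x-ts)\,dt$. Kuranishi's substitution $\zeta=\varkappa\xi$ shows that $\cA P\cA^{-1}$ has symbol
\[
\mathsf r(\f,x,\xi)=\frac1{2\pi}\iint e^{\ii s\zeta}\,\mathsf b(\f,x,s,\xi+\zeta)\,ds\,d\zeta,\qquad
\mathsf b(\f,x,s,\zeta)=\frac{\chi_x(x)}{\varkappa}\,\mathsf p\Big(\f,\chi(x),\chi(x-s),\frac\zeta\varkappa\Big).
\]
The formula for $\mathsf b$ makes sense for every small complex $\beta$ on the strip of width $\sigma/2$. It is holomorphic in $\beta$, in $\oo$, and in the variables
\[
|\im\f_i|,|\im x|\le\sigma/4,\qquad|\im s|<\sigma/8,\qquad|\im\zeta|<\sigma\lr{\re\zeta}/2,
\]
and it is bounded there by $C\lr\zeta^{-1}$. At $\beta=0$ it equals $\ii g(\zeta)+O(\e\lr\zeta^{-1})$.

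The map $\mathsf b\mapsto\mathsf r$ is continuous from amplitudes of order $-1$ in $(s,\zeta)$ to symbols of order $-1$ \cite[Chapter 2]{Ku}, and $(\f,x,\oo,\beta)$ enter only as parameters. By Cauchy's estimates $\mathsf r$ is therefore Lipschitz in $\beta$, in every symbol seminorm. The Fourier coefficients of $v:=-\ii\mathsf r-g$ then satisfy \eqref{K} and $(i)$.

Using $\beta_k$ in place of $\beta$ gives functions $\hat v_k$, holomorphic on $U_k$, with $|\hat v_{k+1}-\hat v_k|\le C^{k+1}\e_ke^{-5\mu|n|}$. A holomorphic function bounded by $1$ on $U_k$ is $C/\rho_k$-Lipschitz on $\cG$. Summing over $k$ and using \eqref{lip} gives $(ii)$.

For $(iii)$ take the least $k$ with $(3/2)^k\ge D$. Then $m_k,\hat v_k$ are within $e^{-D}/2$ of $m,\hat v$ on $\cG$, and $\rho_k\ge c_\g D^{-4\tau-4}$. Their Taylor polynomials of degree $D$ at a point of $I\cap\cG$ have the required properties.\qed

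\section{Green function estimates}
\subsection{The number of resonant sites}
\begin{lem}\label{high}
Let $M\ge1$, $Y_M:=\g^{-2}M^\tau$, and let $\Lambda\subset[-M,M]^d$ be a box. For $|j|\ge Y_M$ the eigenvalues of $K_{\Lambda+(0,j)}$ are $mj+\varpi\cdot n+r_{\Lambda,n}(j)$, $n\in\Lambda$, where
\[
|\del_\xi^k(r_{\Lambda,n}(\xi)-3/\xi)|\le C_k\g|\xi|^{-1-k},\qquad|\xi|\ge Y_M.
\]
Moreover $r_{\Lambda,n}(j)$ is $C_\g M$-Lipschitz in $\oo\in\cG$.
\end{lem}
\begin{proof}
The matrix $K_{\Lambda+(0,j)}-mj$ is $\diag(\varpi\cdot n)+W(j)$, where
\[
W(\xi)(n,n')=g(\xi+j')\delta_{nn'}+\hat v(n-n';\xi+j'),\qquad\|\del_\xi^kW\|\le C_k|\xi|^{-1-k}.
\]
The numbers $\varpi\cdot n$ are separated by $\Gamma:=\g(2M)^{-\tau}$. For any matrix $W$ with $\|W\|<\Gamma/2$ there is exactly one eigenvalue within $\|W\|$ of each of them. It has the form $\varpi\cdot n+W(n,n)+F(W)$ with $F$ holomorphic, and $|F(W)|\le4\|W\|^2/\Gamma$ by the Schwarz lemma.

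Cauchy's estimates on a ball of radius $C/|\xi|$ and the chain rule give $|\del_\xi^kF(W(\xi))|\le C_k\Gamma^{-1}|\xi|^{-2-k}$. Also $|\del_\xi^k(W(\xi)(n,n)-3/\xi)|\le C_k(\e_0+M/|\xi|)|\xi|^{-1-k}$. This proves the first claim.

The whole matrix is $C_\g M$-Lipschitz in $\oo$. If $C_\g M|\oo-\oo'|\le\Gamma/16$, the second claim follows from Cauchy's estimate for $F$. Otherwise it follows from $|r_{\Lambda,n}|\le\Gamma$.
\end{proof}

\begin{lem}\label{count}
For every $\kappa\in(0,1]$ there are $k\in\mathbb N$ and $c(\kappa)\in(0,1)$ such that the following holds for $\g$ small, depending on $\kappa$, and $N\ge\g^{-\kappa}$. Let $r:\R\to\C$ satisfy
\[
|\del_\xi^i(r(\xi)-3/\xi)|\le|\xi|^{-1-i}\qquad\text{for }|\xi|\ge\sqrt N,\quad0\le i\le k.
\]
Let $\Lambda$ be an $N$-box, $Y=\max_{n\in\Lambda}\lr j$, and
\begin{equation}\label{theta}
\theta=\g N^{-\tau-2}/\min(Y,\g^{-1}N^{\tau+1}).
\end{equation}
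Then, for each $z\in\C$, at most $N^{1-c(\kappa)}$ sites $n\in\Lambda$ satisfy $|\varpi\cdot n+r(j)-z|\le\theta$.
\end{lem}
\begin{proof}
Taking real parts, we may assume that $r$ and $z$ are real. The values of $\varpi\cdot n$ on $\Lambda$ are $\g(2N)^{-\tau}$-separated, so there is at most one solution for each $j$. If $Y\ge\g^{-1}N^{\tau+1}$, then $|r|\le8\g N^{-\tau-1}$ on $\Lambda$ and there is at most one solution in all. We therefore assume $Y<\g^{-1}N^{\tau+1}$, so that $\theta=\g N^{-\tau-2}/Y$.

Fix $k>4(\tau+1/\kappa)$. Divide the values $|j|\ge\sqrt N$ into intervals of $H=\lfloor N^{1/4}\rfloor$ integers. Suppose that the solutions in one interval include all the points $j_*+\sum_{i\in I}h_i$, $I\subset\{1,\dots,k\}$, with $h_i\ge1$. Let $x_i$ be the $i$-th order difference of $r$ at $j_*$ with steps $h_1,\dots,h_i$. Since $r^{(i)}$ has constant sign and size $|j_*|^{-1-i}$ on the interval,
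\begin{equation}\label{xi}
|x_i|\asymp h_1\cdots h_i\,|j_*|^{-1-i},\qquad1\le i\le k.
\end{equation}
Taking the same alternating sum of the inequalities gives $|x_i+\varpi\cdot n_i|\le2^i\theta$ for some $n_i\in\Z^d$ with $|n_i|\le2^iN$. According to whether $n_i$ vanishes or not,
\[
|x_i|\le2^i\theta\qquad\text{or}\qquad|x_i|\ge c\g N^{-\tau}.
\]
The second alternative holds for $i=1$, because $|x_1|\ge cY^{-2}\ge cN\theta$. If it holds for $i$, then $|x_{i+1}|\ge c|x_i|/Y\ge cN^2\theta$, so it holds for $i+1$. Thus $|x_k|\ge cN^{-\tau-1/\kappa}$. But \eqref{xi} gives $|x_k|\le CN^{-k/4}$, a contradiction.

By Lemma \ref{cube}, each interval contains fewer than $4H^{1-2^{-k}}$ solutions. The total is at most $CNH^{-2^{-k}}+3\sqrt N$, and we may take $c(\kappa)=2^{-k-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{Tgreen}}
Choose, in this order and before $\g_0$,
\begin{gather*}
\kappa_1=\frac\delta{\tau+d+4},\qquad\alpha=\tfrac14\min(c(\kappa_1),c(1)),\qquad p=\max\Big(\frac{3d+1}\alpha,\frac8{\kappa_1},4\tau\Big),\\
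\kappa_0=\kappa_1/p,\qquad\alpha_0=\min(\alpha,\tfrac14c(\kappa_0)).
\end{gather*}
Set $N_0=\g^{-\kappa_0}$, $N_{k+1}=N_k^p$, and $\alpha_k=\alpha$ for $k\ge1$. Let $s_0=s_1=3\mu$ and $s_{k+1}=s_k-N_{k-1}^{-\alpha_0/2}$. For small $\g$ all $s_k$ are at least $2\mu$. We prove $\mathbf P(N_k,\alpha_k,s_k)$ for all $k\ge0$. At each scale, $\Lambda$ and $z$ are as in that property, $w$ is an $s_k$-weight and $T=e^wK_\Lambda e^{-w}$.

\smallskip\noindent\textbf{The first two scales.} Let $N=N_k=\g^{-\kappa_k}$ with $k=0,1$, and let $\theta$ be given by \eqref{theta}. On $\Lambda$ we have $\lr j\ge Y/(3N)$, so by \eqref{V}
\[
\|T-\Delta_\Lambda\|\le C\e_0N/Y\le C\g^\delta N^{\tau+3}\theta\le CN^{-d-1}\theta.
\]
Comparing areas, we find $z_1$ with $|z_1-z|\le\theta/32$ at distance at least $N^{-d}\theta$ from all the diagonal entries of $\Delta_\Lambda$. Then $\|(T-z_1)^{-1}\|\le2N^d/\theta$.

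By Lemma \ref{count} with $r=g$, at most $N^{1-c(\kappa_k)}$ of these entries are within $\theta$ of $z_1$. For vectors vanishing at the corresponding sites, $\|(T-z_1)\psi\|\ge\theta\|\psi\|/2$. Since $\log(1/\theta)\le C\log N$, Lemma \ref{cartan} gives
\[
\log\|(T-z)^{-1}\|\le CN^{1-c(\kappa_k)+\alpha_k}\log N\le N^{1-\alpha_k}.
\]

\smallskip\noindent\textbf{The inductive step.} Let $k\ge2$, $N=N_k$, $M_1=N_{k-1}$ and $M=N_{k-2}$. The set $\bigcup_{n\in\Lambda}\Sigma_{M_1}(n)$ has at most $N^C$ points, and $M_1^\alpha\ge M^2$. Comparing areas again, we find $z_1$ with $|z_1-z|\le e^{-M}/16$ for which no site of $\Lambda$ is $M_1$-resonant. By Lemma \ref{local}, $\|(T-z_1)^{-1}\|\le e^{M_1}$.

Next we count the sites that are $M$-resonant for $z_1$. We have $Y_M\le\sqrt N$ and $e^{-M^{\alpha_0}}\le\g^2N^{-2\tau-3}\le\theta$. Each such site satisfies
\[
|\varpi\cdot n+r_{\Lambda',n'}(j)-(z_1-\varpi\cdot n')|\le\theta
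\]
for some box $\Lambda'\subset[-M,M]^d$ and some $n'\in\Lambda'$. Here $r_{\Lambda',n'}$ is given by Lemma \ref{high}, and by an arbitrary labelling of the eigenvalues when $|j|<Y_M$. By Lemma \ref{count} there are at most $q=(3M)^{3d}N^{1-c(1)}$ such sites. For vectors vanishing there, Lemma \ref{local} gives $\|(T-z_1)\psi\|\ge e^{-M}\|\psi\|$. Lemma \ref{cartan} yields
\[
\log\|(T-z)^{-1}\|\le CqM_1N^\alpha\le CN^{1-c(1)+2\alpha}\le N^{1-\alpha}.
\]
This completes the induction.\qed

\section{Diagonalization}
In this section $\oo\in\cG$ satisfies (D), and constants may depend on $\oo$. Lemma \ref{local} applies to $\mu$-weights at every scale $N_k$, $k\ge1$. We shall use two facts.
\begin{itemize}
\item[(a)] Suppose that $(K_\Lambda-z)\psi=0$, $\psi(n_0)=1$ and $|\psi(n)|\le Ae^{\mu|n-n_0|}$. Then $\dist(z,\Sigma_{N_k}(n_0))<\eta_k$ as soon as $A<e^{\sqrt{N_k}}$. Otherwise \eqref{loc} at $n_0$, with $w=-\mu|\cdot-n_0|$, gives a contradiction.
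\item[(b)] If $k\ge k_0$ and $\dist(z,\Sigma_{N_k}(n_0))\le2\eta_k$, then by (D) no site with $R_k\le|n-n_0|\le R_{k+1}$ is $N_k$-resonant.
\end{itemize}

\subsection{The high modes}
Let $n_0=(0,j)$ with $|j|$ large, and let $\Gamma=\g R_{k_0}^{-\tau}$. Write $K_R$ for the restriction of $K$ to $\{|n-n_0|\le R\}$, $0\le R\le\infty$. Constants below do not depend on $j$ or $R$.

\begin{lem}\label{punct}
Let $|z-mj|\le\Gamma/4$, and let $\dist(z,\Sigma_{N_k}(n_0))\le2\eta_k$ for all $k\ge k_0$ with $R_k\le R$. Suppose that $(K_R-z)\psi$ vanishes outside $n_0$ and that $S:=\sup_{n\ne n_0}e^{\mu|n-n_0|}|\psi(n)|$ is finite. Then $S\le C|\psi(n_0)|/|j|$. The same holds for $K^\top$.
\end{lem}
\begin{proof}
Let $\psi^\circ$ be $\psi$ with its value at $n_0$ replaced by $0$, and let $f=(K_R-z)\psi^\circ$. By \eqref{V}, $|f(n)|\le Ce^{-4\mu|n-n_0|}|\psi(n_0)|/|j|$ for $n\ne n_0$. It suffices to show that
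\[
e^{\mu|n-n_0|}|\psi(n)|\le C|\psi(n_0)|/|j|+S/2,\qquad n\ne n_0.
\]
If $|n-n_0|<R_{k_0}$, then $|K(n,n)-z|\ge\Gamma/2$, and the bound follows from the $n$-th equation and \eqref{V}. If $R_k\le|n-n_0|<R_{k+1}$ with $k\ge k_0$, it follows from (b) and \eqref{loc} with $w=\mu|\cdot-n_0|$. Indeed the sum in \eqref{loc} only involves sites with $|n'-n_0|\ge R_k/2\ge N_k^2/2$.
\end{proof}

\begin{prop}\label{modes}
For large $|j|$ there is a solution of $K\psi_j=\lambda_j\psi_j$, with zero mean in $x$, such that
\begin{equation}\label{psij}
\lambda_j=mj+O(1/|j|),\qquad\psi_j(n_0)=1,\qquad|\psi_j(n)|\le Ce^{-\mu|n-n_0|}/|j|\quad(n\ne n_0).
\end{equation}
As functions, $\psi_{-j}=\overline{\psi_j}$, and $\lambda_{-j}=-\overline{\lambda_j}$. If $j\ne j'$, then $\lambda_j-\lambda_{j'}\notin\oo\cdot\Z^\nu$.
\end{prop}
\begin{proof}
By induction on the integer $R$ we find an eigenvalue $z_R$ of $K_R$ with an eigenvector as in \eqref{psij}, and with $|z_{R+1}-z_R|\le Ce^{-\mu R}/|j|$. We start from $z_0=K(n_0,n_0)$.

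By (a) with $A=1$, the point $z_R$ is within $\eta_k$ of $\Sigma_{N_k}(n_0)$ for all $k\geq1$. If $R_k\le R+1$ then $\eta_k\ge ce^{-\sqrt R}$. So Lemma \ref{punct} applies, for both radii $R$ and $R+1$, on the disc $|z-z_R|\le ce^{-\sqrt R}$. In particular the matrices with the site $n_0$ deleted are invertible there. Hence there are unique vectors $\phi_R(z),\tilde\phi_R(z)$, equal to $1$ at $n_0$, such that
\[
(K_R-z)\phi_R=f_R(z)\delta_{n_0},\qquad(K_R^\top-z)\tilde\phi_R=f_R(z)\delta_{n_0},
\]
and likewise for $R+1$. They are holomorphic and obey the bounds in \eqref{psij}. Pairing these equations shows that the two scalars are indeed the same, and that
\begin{gather*}
f_R'=-\sum_n\tilde\phi_R(n)\phi_R(n)=-1+O(j^{-2}),\\
f_{R+1}-f_R=\sum_{|n-n_0|\le R}\ \sum_{|n'-n_0|=R+1}\tilde\phi_R(n)K(n,n')\phi_{R+1}(n')=O(e^{-\mu R}/|j|).
\end{gather*}
Since $f_R(z_R)=0$, Rouch\'e's theorem gives the required zero $z_{R+1}$ of $f_{R+1}$. Letting $R\to\infty$ along a subsequence gives $\lambda_j,\psi_j$. We do this for $j>0$ and take complex conjugates for $j<0$, using that $\ii K$ is real.

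By (a) and Lemma \ref{punct} with $R=\infty$, every eigenvector for $\lambda_j$ which is $O(e^{-\mu|n|})$ is a multiple of $\psi_j$. The sites $(\ell,0)$ are decoupled from the others, so it follows that $\psi_j$ vanishes on them. If $\lambda_j=\lambda_{j'}-\oo\cdot\ell$, then $e^{\ii\ell\cdot\f}\psi_{j'}$ is a multiple of $\psi_j$. Comparing the positions of the largest coefficients gives $j=j'$.
\end{proof}

\paragraph{The symplectic splitting.} Set $\Omega_\f(v,v')=\Omega(\cA^{-1}(\f)v,\cA^{-1}(\f)v')$, extended bilinearly. Since $\cL$ is Hamiltonian,
\begin{equation}\label{ham}
\Omega_\f(K\psi,\psi')+\Omega_\f(\psi,K\psi')=\ii\,\oo\cdot\del_\f\,\Omega_\f(\psi,\psi').
\end{equation}
Call $\psi$ a \emph{root vector} for $z$ if it is smooth and is annihilated by a power of $K-z$. For root vectors $\psi,\psi'$ for $z,z'$, a power of $\ii\oo\cdot\del_\f-z-z'$ annihilates $\Omega_\f(\psi,\psi')$. Hence
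\begin{equation}\label{orth}
\Omega_\f(\psi,\psi')\ \text{ vanishes if }z+z'\notin\oo\cdot\Z^\nu,\ \text{ and is constant if }z+z'=0.
\end{equation}
The map $\cA$ preserves $\int(\del_x^{-1}u)u'\,dx$, and $J^{-1}-\del_x^{-1}$ has order $-3$. So $\Omega_\f-\Omega$ is uniformly bounded on $H_0^{-3/2}\times H_0^{-3/2}$, and
\[
\Omega_\f(\psi_j,\psi_{-j})=\Omega(e_j,e_{-j})(1+O(1/|j|)).
\]
By \eqref{orth}, $\lambda_j$ is real and this pairing is constant. After multiplying $\psi_{\pm j}$ by a positive constant $1+O(1/|j|)$, we get from \eqref{orth} and Proposition \ref{modes} that $\Omega_\f(\psi_j,\psi_{j'})=\Omega(e_j,e_{j'})$ for all large $|j|,|j'|$.

Let $\Psi_0(\f)$ send $e_j$ to $\psi_j(\f)$ for $|j|>j_0$ and fix the other $e_j$. By \eqref{psij}, $\Psi_0-I$ and its $\f$-derivatives map $H_0^s$ into $H_0^{s+1}$, and $\Psi_0-I$ has norm at most $C/j_0$ on $L^2$. Fix $j_0$ large. Then $\Psi_0$ is invertible on every $H_0^s$, $s\ge0$. For $0<|j|\le j_0$ put
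\[
\tilde e_j(\f)=e_j-\sum_{|k|>j_0}\frac{\Omega_\f(e_j,\psi_{-k})}{\Omega(e_k,e_{-k})}\,\psi_k(\f).
\]
The coefficients and their derivatives decay rapidly in $k$, because $\Omega_\f(e_j,\cdot)$ is integration against a smooth function. Replacing $e_j$ by $\tilde e_j$ is a triangular change of frame, so it preserves invertibility.

The $\tilde e_j$ form a smooth frame of the $\Omega_\f$-orthogonal complement $E(\f)$ of the high modes. This complex bundle has rank $2j_0$, and $\Omega_\f$ is non-degenerate on it. By \eqref{ham}, the projection onto $E$ commutes with $K$. In the frame $(\tilde e_j)$ we have $K=\ii\oo\cdot\del_\f+B(\f)$ with a smooth matrix $B$.

\subsection{The low modes}
It remains to show that root vectors span $E$. Let $\cE$ be the Fr\'echet space of sequences on $\{j\ne0\}$ with $|\psi|_s:=\sup e^{s|n|}|\psi(n)|<\infty$ for all $0<s<\mu$. Its dual $\cE'$ consists of the sequences which are $O(e^{s|n|})$ for some $s<\mu$.

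\begin{lem}\label{fred}
Suppose that $T=K-z$ has a non-trivial kernel in $\cE'$. Then, for every $r\ge1$, the kernels of $T^r$ and $(T^\top)^r$ in $\cE'$ lie in $\cE$, and $T^r\cE$ is the annihilator of $\ker(T^\top)^r$.
\end{lem}
\begin{proof}
By (a) and (b) there are a site $n_0$ and a finite set $\Lambda_0$ such that each $n\notin\Lambda_0$ is non-resonant at some scale $N_k\le|n-n_0|^{1/2}$. Let $\psi\in\cE'$ with $T\psi\in\cE$. Apply \eqref{loc} with the $\mu$-weight $w=\min(s|n|,A-\mu|n|)$, absorb the last term, and let $A\to\infty$. We obtain
\[
|\psi|_s\le C\max_{\Lambda_0}|\psi|+C_{s,s'}|T\psi|_{s'},\qquad0<s<s'<\mu.
\]
The same holds for $T^\top$. This proves the first claim. It also shows that $T\cE$ is closed and that its annihilator $\ker T^\top$ is finite dimensional. Hence $T^r\cE$ has finite codimension, so it is closed by the open mapping theorem. The Hahn--Banach theorem concludes the proof.
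\end{proof}

The next lemma is a version of Schnol's argument.

\begin{lem}\label{schnol}
Every non-zero smooth invariant subbundle $E_1\subset E$ has a distributional section $\psi\ne0$ with $K\psi=z\psi$ for some $z\in\C$.
\end{lem}
\begin{proof}
On the $L^2$ sections of $E_1$, the operator $\ii K$ generates a group of norm at most $e^{C|t|}$. So its resolvent satisfies $\|(K-z)^{-1}\|\le(|\im z|-C)^{-1}$ for $|\im z|>C$. Multiplication by $e^{\ii\f_1}$ conjugates $K$ unitarily to $K-\oo_1$. If the spectrum were empty, the resolvent would therefore be entire, bounded and vanishing at $\ii\infty$, which is impossible. A boundary point $z_*$ of the spectrum gives sections $\phi_i$ with $\|\phi_i\|_{L^2}=1$ such that $f_i=(K-z_*)\phi_i$ satisfies $\|f_i\|_{L^2}\le1/i$.

We work in the frame $(\tilde e_j)$. For every $h$ we have $\sum_\ell\|e^{-\ii\ell\cdot\f}h\|^2_{H^{-\nu}}=C_\nu\|h\|^2_{L^2}$. Hence there is $\ell=\ell(i)$ with
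\[
\|e^{-\ii\ell\cdot\f}\phi_i\|_{H^{-\nu}}^2+i^2\|e^{-\ii\ell\cdot\f}f_i\|_{H^{-\nu}}^2\le2C_\nu|\hat\phi_i(\ell)|^2.
\]
The sections $\phi_i'=e^{-\ii\ell\cdot\f}\phi_i/|\hat\phi_i(\ell)|$ are bounded in $H^{-\nu}$ and have means of norm one. With $z_i=z_*+\oo\cdot\ell(i)$ they satisfy $(K-z_i)\phi_i'\to0$ in $H^{-\nu}$. Taking the mean of this relation shows that $z_i$ is bounded. A weak limit gives $\psi$.
\end{proof}

Let $\cR_z$ be the space of root vectors for $z$ which are sections of $E$. Then $\cR_{z-\oo\cdot\ell}=e^{\ii\ell\cdot\f}\cR_z$ and $\overline{\cR_z}=\cR_{-\bar z}$.

\begin{prop}\label{complete}
Let $z$ run over a set of representatives of $\C/\oo\cdot\Z^\nu$. For each $\f$, evaluation is an isomorphism $\bigoplus_z\cR_z\to E(\f)$.
\end{prop}
\begin{proof}
Each $\psi\in\cR_z$ gives the solution
\[
t\mapsto e^{\ii zt}\sum_k\frac{(\ii t)^k}{k!}\big((K-z)^k\psi\big)(\f+\oo t)
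\]
of the linear ODE on $E$. Terms with different $(z,k)$ are linearly independent: they have different growth rates or disjoint frequencies. By uniqueness for the ODE, evaluation is injective. Thus $\sum\dim\cR_z\le2j_0$, and the images form a smooth invariant subbundle $F\subset E$.

Suppose that its $\Omega_\f$-orthogonal $F^\perp\subset E$ is not zero. By Lemmata \ref{schnol} and \ref{fred} it has a section $0\ne\psi\in\cE$ with $T\psi=0$, where $T=K-z$. Put $r=2j_0$, so that $T^r=0$ on $\cR_z$.

Let $\phi\in\ker(T^\top)^r$. Since $\phi$ is smooth, it acts on sections of $E$ as $\int\Omega_\f(\cdot,\phi^\sharp)\,d\f$ for a smooth section $\phi^\sharp$ of $E$. By \eqref{ham}, $\phi^\sharp\in\cR_{-z}$. So $\phi^\sharp$ takes values in $F$, and $\phi$ annihilates $\psi$. By Lemma \ref{fred}, $\psi=T^r\psi'$ with $\psi'$ smooth. After projecting, we may assume that $\psi'$ is a section of $E$. Then $\psi'\in\cR_z$, so $\psi=T^r\psi'=0$, a contradiction. Hence $F=E$.
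\end{proof}

\subsection{Proof of Theorem \ref{Tdiag}}
As in \cite{Ch}, one period doubling restores the real symplectic structure. For the classes with $2\re z\notin\oo\cdot\Z^\nu$ choose a set of representatives invariant under $z\mapsto-z$ and $z\mapsto\bar z$. If $2\re z=\oo\cdot\ell$, replace $\cR_z$ by $e^{\ii\ell\cdot\f/2}\cR_z$. This space depends only on the class of $z$, and consists of $4\pi$-periodic root vectors for $\ii\im z$.

Let $\cR$ be the direct sum of all these spaces. It is invariant under $K$ and under complex conjugation. By \eqref{orth}, $\Omega_\f$ is constant on $\cR$, and by Proposition \ref{complete} it is non-degenerate. Choose a real symplectic isomorphism $\iota$ from the span of the $e_j$, $0<|j|\le j_0$, onto $\cR$, and set
\[
\Phi(\f)e_j=\begin{cases}\cA^{-1}(\f)(\iota e_j)(\f),&0<|j|\le j_0,\\ \cA^{-1}(\f)\psi_j(\f),&|j|>j_0,\end{cases}\qquad\cD_0=\iota^{-1}(\ii K)\iota.
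\]
These satisfy Definition \ref{Dred}, which proves $(i)$.

Now assume (K), and suppose that $\cD_0$ has no eigenvalue with positive real part. Since $\cD_0$ is Hamiltonian, $\cR_z\ne0$ only for real $z$. By (K), the Hermitian form $\ii\Omega_\f(\psi,\bar\psi)$ is definite on each eigenspace. An eigenvector of the form $\psi=(K-z)\psi'$, $\psi'\in\cR_z$, would be isotropic by \eqref{ham}. So $\cR_z$ consists of eigenvectors.

If $2z=\oo\cdot\ell$ and $\cR_z\neq0$, then $e^{\ii\ell\cdot\f/2}\cR_z$ contains a non-zero real vector, which again gives an isotropic eigenvector. So no period doubling occurs.

Finally, the form is positive on exactly one of $\cR_z$ and $\cR_{-z}=\overline{\cR_z}$. Take orthogonal bases of the positive spaces and label their elements $\iota e_1,\dots,\iota e_{j_0}$. Normalize them so that the form equals $\ii\Omega(e_j,e_{-j})>0$, and set $\iota e_{-j}=\overline{\iota e_j}$. Then $\cD_0$ is diagonal and imaginary.\qed

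\section{Measure estimates and conclusions}
\begin{proof}[{\bf Proof of Theorem \ref{Tmeas}}]
\emph{Condition} (D). Let $k$ be large and $M=N_k$. Consider sites with $R_k\le|n-n'|\le R_{k+1}$.

If $|j|\ge R_{k+1}^{\tau+1}$, Lemma \ref{high} shows that every element of $\Sigma_M(n)-\Sigma_M(n')$ is $\varpi\cdot n''+O(1/|j|)$ with $0<|n''|\le2R_{k+1}$. The inequality in (D) then holds for all $\oo\in\cG$. By translation invariance, at most $M^{C(b)}$ triples $(j,j',\ell-\ell')$ remain.

If one of them violates (D) for some $\oo$, then $|\varpi\cdot(n-n')|\le CM$, and hence $|\ell-\ell'|\ge c|n-n'|$. Choose $i$ with $|\ell_i-\ell_i'|=|\ell-\ell'|$, let $t=\oo_i$ and freeze the other components of $\oo$. By Theorem \ref{Treg}$(ii)$, the function $\phi(t)=\varpi\cdot(n-n')$ satisfies on $\cG$
\begin{equation}\label{steep}
|\phi(t)-\phi(t')|\ge cR_k|t-t'|.
\end{equation}
We claim the following, with $C_2$ independent of $b$. After removing from this line one set of measure at most $M^{C_2}R_k^{-1/2}$, for every $j$ the set $\re(\Sigma_M(n)-\varpi\cdot n)$ lies within $\eta_k$ of the values of $(3M)^{3d}$ functions of $t$ which are $R_k^{1/2}$-Lipschitz.

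For $|j|\ge Y_M$ and $b>2$ this is Lemma \ref{high}, and nothing is removed. The values $|j|<Y_M$ involve at most $M^C$ matrices $A=K_{\Lambda+(0,j)}-mj$, each of size $q\le(3M)^d$. Use Theorem \ref{Treg}$(iii)$ with $D=\lceil M^{d+2}\rceil$. It divides $[L,2L]$ into $M^C$ intervals, on each of which there is a polynomial matrix $\tilde A(t)$ with $\|\tilde A\|\le M^C$, and $\|A-\tilde A\|\le M^Ce^{-D}$ on $\cG$. For $\lambda\in\spec A$,
\[
\dist(\lambda,\spec\tilde A)^q\le|\det(\tilde A-\lambda)|\le M^{Cq}e^{-D}\le\eta_k^q.
\]
By Lemma \ref{BV}, the ordered real parts of the eigenvalues of $\tilde A$ have total variation at most $M^C$ on $[L,2L]$. By the weak type maximal inequality, each is $R_k^{1/2}$-Lipschitz outside a set of measure $M^CR_k^{-1/2}$. This proves the claim.

By the claim and \eqref{steep}, each triple and each pair of these functions excludes a further set of diameter at most $C\eta_k$. By Fubini's theorem, the inequality in (D) fails at the scale $N_k$ on a set of measure at most
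\[
C\big(N_k^{C_2-b/2}+N_k^{C(b)}\eta_k\big).
\]
This is summable if $b\ge2C_2+3$, and the Borel--Cantelli lemma applies.

\smallskip
\emph{Condition} (K). The set where (K) fails is the projection of a Borel set, so it is measurable. It suffices to show that it is null on each ray $\oo=\bar\oo/t$, $|\bar\oo|=1$. On functions with zero mean write $\cL=\oo\cdot\del_\f-J\mathcal H$. Then $\mathcal H$ is symmetric on $L^2(\T^d)$ and $\del_t(t\mathcal H)=I+O(\e)$. With $\vartheta=tz$, a failure of (K) is a triple $(t,\vartheta,u)$ such that
\[
J^{-1}\bar\oo\cdot\del_\f u+\vartheta\,\ii J^{-1}u=t\mathcal Hu,\qquad\|u\|_{L^2}=1,\qquad(\ii J^{-1}u,u)_{L^2}=0.
\]
All three operators are symmetric. For two triples this gives $(\vartheta-\vartheta')(\ii J^{-1}u,u')=((t\mathcal H-t'\mathcal H')u,u')$. Hence, if $\|u-u'\|\le1/2$,
\begin{equation}\label{sard}
|t-t'|\le C\|u-u'\|\,|\vartheta-\vartheta'|.
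\end{equation}
Cover the unit sphere of $L^2$ by countably many sets of diameter $1/2$. For $u$ in one of them, $t=h(\vartheta)$ for a Lipschitz function $h:\R\to\R$. Choose one triple for each $\vartheta$ that occurs. By separability, all but countably many of the chosen triples are limits of other chosen triples. At these, \eqref{sard} shows that $h'(\vartheta)=0$ if the derivative exists. A Lipschitz function maps the set where its derivative vanishes or does not exist to a null set. This completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tred}}]
Combine Theorems \ref{Tdiag} and \ref{Tmeas}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tsmooth}}]
Here constants may depend on $\g$. We apply the theorem of \cite{FGP} with parameters $(\g',\tau')$, where $\g'$ is small and $\tau'$ is large, both independent of $\e$. Conditions \eqref{M1} and \eqref{M2} can fail only if $|j|\le C\lr\ell$ and $|j-k|\le C\lr\ell$ respectively. In the latter range, for $\oo\in\cG_\g$ and $(\ell,j)\ne(0,k)$, we claim that
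\[
|\oo\cdot\ell+m(\tw(j)-\tw(k))|\ge c\lr\ell^{-A},\qquad A=4\tau^2+5\tau.
\]
If $\min(|j|,|k|)\ge C\lr\ell^\tau$, this follows from $\tw(j)=j+O(1/|j|)$. Otherwise multiply by $(1+j^2)(1+k^2)\le C\lr\ell^{4\tau}$. We get an integer combination of $\oo$ and $m$, which is non-trivial because $\tw$ is strictly increasing, and the definition of $\cG_\g$ applies. Since $m$ and $m_*$ are both $1+O(\e)$, it follows that \eqref{M1} and \eqref{M2} hold for $\lr\ell\le N:=\e^{-1/(A+2)}$, if $\tau'\ge A$ and $\e$ is small.

For $\lr\ell>N$ remove the sets where $|\oo\cdot\ell-m_*j|<\lr\ell^{-\tau'/2}$, $|j|\le C\lr\ell$. Then \eqref{M1} holds, and so does \eqref{M2} if $\min(|j|,|k|)\ge C\lr\ell^{\tau'/2}$. At most $C\lr\ell^{1+\tau'/2}$ pairs $(j,k)$ remain, and we remove the sets where they violate \eqref{M2}. All these divisors have slope at least $c\lr\ell$ in the direction of $\ell$. The total measure removed is at most $C\sum_{\lr\ell>N}\lr\ell^{1-\tau'/2}$, which is $O(\e^p)$ for large $\tau'$.
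\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tex}}]
Let $p\ge3$ be odd and let $F$ be the real symplectic space of the modes $0<|j|\le3p$. Since $\oo_0\cdot\Z^\nu$ is dense, we can choose $\ell_j=-\ell_{-j}$ with $\oo_0\cdot\ell_j$ as close to $\tw(j)$ as we wish. Put $Z(\f)e_j=e^{\ii\ell_j\cdot\f}e_j$. Given a Hamiltonian matrix $B(\f)$ on $F$, set
\[
\cQ=\diag\big(\ii(\tw(j)-\oo_0\cdot\ell_j)\big)-ZBZ^{-1}\quad\text{on }F,
\]
and $\cQ=0$ on the other modes. On $F$, the substitution $u=Z(\oo t)v$ turns \eqref{eq} into $\dot v=(B(\oo t)+B_\oo)v$, with a constant matrix $B_\oo=O(|\oo-\oo_0|)$. The rank one map $e_j\mapsto e_{j'}$ has the admissible amplitude
\[
e^{\ii(j'-j)x}e^{-(\xi-j)^2}\frac{\sin\pi(\xi-j)}{\pi(\xi-j)}.
\]
Thus a sufficiently small constant hyperbolic $B$ proves $(ii)$.

For $(i)$ we use the familiar obstruction given by a characteristic class of an invariant bundle; see \cite{CMC} for slowly driven quantum systems. We must produce it with $B$ arbitrarily small in a given $C^s$ norm. Take $p>2s$. Let $P(\theta)$, $\theta\in\T^2$, be the orthogonal projection of $\R^3$ onto $\mathbf n(\theta)^\perp$, where $\mathbf n:\T^2\to S^2$ is smooth of degree one. Its range is a plane bundle with Euler number $2$.

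Consecutive convergents of $\oo_{0,1}/\oo_{0,2}$ give bases $\ell^1,\ell^2$ of $\Z^2\times\{0\}$ with $|\ell^i|\le Cq$ and $|\oo_0\cdot\ell^i|\le C/q$, where $q$ is arbitrarily large. Let $\varrho=q^{-1/2}$. Identify $F$ with the cotangent space of $(\R^3)^p$, and let $B$ be the cotangent lift of
\[
\dot v_i=\kappa v_{i+1}\quad(i<p),\qquad\dot v_p=\kappa^{1-p}\varrho^pP(\ell^1\cdot\f,\ell^2\cdot\f)v_1.
\]
Then $\|B\|_{C^s}\le C\kappa+C_\kappa q^{s-p/2}$, which is small if we choose first $\kappa$ small and then $q$ large.

In the variables $V_i=(\kappa/\varrho)^{i-1}v_i$ and the time $\varrho t$, the system becomes $V_i'=V_{i+1}$, $V_p'=P(\theta)V_1$, with $\theta'=O(q^{-1/2})$. For frozen $\theta$, the lifted matrix has the double eigenvalue $1$, with eigenbundle isomorphic to the range of $P$. All its other eigenvalues have real part at most $\cos(\pi/p)$. Exponential dichotomies and the isomorphism classes of their bundles persist under small perturbations of the matrix and of the base flow. So for $q$ large and $\oo$ near $\oo_0$ there is $\lambda>0$ with the following property: the data whose solutions are $O(e^{\lambda t})$ as $t\to-\infty$ form a real plane bundle over $\T^\nu$ with non-zero rational Euler class.

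If $\cL$ were reducible, this bundle would be the image under $\Phi(\f)$ of a fixed plane. It would then be trivial on a finite cover of $\T^\nu$, a contradiction.
\end{proof}

\begin{remark}\label{tongue}
Let $\cQ=0$ and $a=\e\cos(\ell\cdot\f+jx)$, $j\ge1$. If $|\oo\cdot\ell-j|<j\e$, the characteristic equation has an exponentially attracting orbit. The propagator of $u_t=\del_x((1+a)u)$ has the form $u\mapsto\chi_t'\,u\circ\chi_t$, and its essential norm on $L^2$ is $\sup\sqrt{\chi_t'}$, which is then unbounded in $t$. By Duhamel's formula the propagator of \eqref{eq} differs from it by a compact operator. For a reducible operator the essential norm is bounded. So $\cL$ is not reducible on this strip of frequencies. See \cite{RR} for this instability mechanism in the periodic case.
\end{remark}

\appendix
\section{Technical Lemmata}
The first lemma plays the role of the matrix-valued Cartan estimate of \cite{BGS,Liu}.

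\begin{lem}\label{cartan}
Let $T$ be a square matrix, $1\le B\le B_1$, $q\ge1$ and $0<\eta\le1/2$. Suppose that $\|(T-z_1)^{-1}\|\le B_1$, and that $\|(T-z_1)\psi\|\ge\|\psi\|/B$ on a subspace of codimension at most $q$. If $|z-z_1|\le1/(16B)$ and $\dist(z,\spec T)\ge\eta$, then, with an absolute constant $C$,
\[
\log\|(T-z)^{-1}\|\le Cq\log(2B_1)\log(1/\eta).
\]
\end{lem}
\begin{proof}
By the singular value decomposition, $(T-z_1)^{-1}=G+F$ with $\|G\|\le B$, $\|F\|\le B_1$ and $\operatorname{rank}F\le q$. For $|y|\le1$ and $\zeta=y/(2B)$ we have
\[
T-z_1-\zeta=(T-z_1)(I-\zeta G)(I-F_y),\qquad F_y=\zeta(I-\zeta G)^{-1}F.
\]
Let $f(y)=\det(I-F_y)$ and $S=q\log(2B_1)$. At most $q$ singular values of $I-F_y$ exceed $1$, and none exceeds $2B_1$. Hence $|f|\le e^S$ and $\|(I-F_y)^{-1}\|\le e^S/|f(y)|$.

Since $f(0)=1$, Jensen's formula shows that $f$ has at most $CS$ zeros in $|y|<1/2$. Divide $f$ by their Blaschke product for this disc. By Harnack's inequality the quotient has modulus at least $e^{-CS}$ on $|y|\le1/8$. The zeros of $f$ correspond to eigenvalues of $T$, so at $y=2B(z-z_1)$ each Blaschke factor has modulus at least $\eta$. Thus $|f(y)|\ge\eta^{CS}$ at this point, and the bound follows.
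\end{proof}

The second is Szemer\'edi's cube lemma \cite{Sz}.

\begin{lem}\label{cube}
A set $S$ of at least $4H^{1-2^{-k}}$ points in an interval of $H$ integers contains all the sums $j_*+\sum_{i\in I}h_i$, $I\subset\{1,\dots,k\}$, for some $j_*$ and some $h_i\ge1$.
\end{lem}
\begin{proof}
If $\#S=4\varrho H\ge2$, then $S$ has at least $(\#S)^2/4$ pairs. So some $h\ge1$ satisfies $\#(S\cap(S-h))\ge4\varrho^2H$. After $k$ such steps at least four points remain.
\end{proof}

\begin{lem}\label{BV}
Let $A(t)$ be a $q\times q$ matrix of polynomials of degree at most $D$, with $\|A\|\le B$ on a real interval. The ordered real parts of its eigenvalues have total variation at most $2BDq^2$ on that interval.
\end{lem}
\begin{proof}
They are continuous, with values in $[-B,B]$. If one of them equals $y$ at $t$, then
\[
\det\big(A(t)\otimes I+I\otimes\overline{A(t)}-2y\big)=0.
\]
For all but finitely many $y$ this is a non-zero polynomial in $t$ of degree at most $Dq^2$. The claim follows from Banach's indicatrix formula.
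\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} P.~Baldi, M.~Berti, R.~Montalto. KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation. \emph{Math. Ann.} 359:471--536, 2014.
\bibitem{BaG} D.~Bambusi, S.~Graffi. Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods. \emph{Comm. Math. Phys.} 219:465--480, 2001.
\bibitem{BLM} D.~Bambusi, B.~Langella, R.~Montalto. Reducibility of non-resonant transport equation on $\T^d$ with unbounded perturbations. arXiv:1808.01504.
\bibitem{BFPT} M.~Berti, R.~Feola, M.~Procesi, S.~Terracina. Reducibility of Klein--Gordon equations with maximal order perturbations. arXiv:2402.11377.
\bibitem{BG} J.~Bourgain, M.~Goldstein. On nonperturbative localization with quasi-periodic potential. \emph{Ann. of Math.} 152:835--879, 2000.
\bibitem{BGS} J.~Bourgain, M.~Goldstein, W.~Schlag. Anderson localization for Schr\"odinger operators on $\Z^2$ with quasi-periodic potential. \emph{Acta Math.} 188:41--86, 2002.
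\bibitem{BW} J.~Bourgain, W.-M.~Wang. Anderson localization for time quasi-periodic random Schr\"odinger and wave equations. \emph{Comm. Math. Phys.} 248:429--466, 2004.
\bibitem{Ch} C.~Chavaudret. Reducibility of quasiperiodic cocycles in linear Lie groups. arXiv:0810.0651.
\bibitem{CMC} P.~J.~D.~Crowley, I.~Martin, A.~Chandran. Topological classification of quasi-periodically driven quantum systems. arXiv:1808.07884.
\bibitem{El} L.~H.~Eliasson. Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation. \emph{Comm. Math. Phys.} 146:447--482, 1992.
\bibitem{EK} L.~H.~Eliasson, S.~B.~Kuksin. On reducibility of Schr\"odinger equations with quasiperiodic in time potentials. \emph{Comm. Math. Phys.} 286:125--135, 2009.
\bibitem{FGMP} R.~Feola, F.~Giuliani, R.~Montalto, M.~Procesi. Reducibility of first order linear operators on tori via Moser's theorem. arXiv:1801.04224.
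\bibitem{FGP} R.~Feola, F.~Giuliani, M.~Procesi. Reducibility for a class of weakly dispersive linear operators arising from the Degasperis Procesi equation. arXiv:1806.06604.
\bibitem{FGP2} R.~Feola, F.~Giuliani, M.~Procesi. Reducible KAM tori for Degasperis--Procesi equation. arXiv:1812.08498.
\bibitem{HY} H.-L.~Her, J.~You. Full measure reducibility for generic one-parameter family of quasi-periodic linear systems. \emph{J. Dynam. Differential Equations} 20:831--866, 2008.
\bibitem{Kr} R.~Krikorian. R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts. \emph{Ann. Sci. \'Ecole Norm. Sup.} 32:187--240, 1999.
\bibitem{Ku} H.~Kumano-go. \emph{Pseudo-differential operators}. MIT Press, 1981.
\bibitem{Liu} W.~Liu. Quantitative inductive estimates for Green's functions of non-self-adjoint matrices. arXiv:2007.00578.
\bibitem{RR} G.~Rivi\`ere, M.~T.~Rotolo. Sobolev instability for perturbations of periodic transport equations. arXiv:2510.17350.
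\bibitem{Sz} E.~Szemer\'edi. On sets of integers containing no four elements in arithmetic progression. \emph{Acta Math. Acad. Sci. Hungar.} 20:89--104, 1969.
\end{thebibliography}
\end{document}
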